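\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorema}{Main Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dba}{\bar{\partial}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}

\begin{document}
\title{Subelliptic Estimates for the $\bar\partial$-Neumann Problem\\
under the Weak $Z(q)$ Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove subelliptic estimates for the $\bar\partial$-Neumann problem on
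smooth domains that satisfy weak $Z(q)$, and for the Kohn Laplacian on CR
manifolds of any codimension that satisfy this condition microlocally. The
finite type hypothesis is that Kohn's algorithm terminates in a shifted
degree or, equivalently, that Levi-null leaves have bounded order of contact.
An example in $\mathbb C^4$ shows that finite D'Angelo type is not enough.
\end{abstract}

\section{Introduction}

Let $\Omega=\{r<0\}\subset\C^{m+1}$ be a domain whose boundary is smooth near
a point $z_0$, and let $1\le q\le m$. We study the subelliptic estimate
\begin{equation}\label{E:sub}
|||u|||_\epsilon^2\le C\left(\|\dba u\|^2+\|\dba^*u\|^2+\|u\|^2\right),
\quad u\in\mathcal D^{0,q}(U),
\end{equation}
without assuming that $\Omega$ is pseudoconvex. Here $|||\cdot|||_\epsilon$ is
the tangential Sobolev norm, and $\mathcal D^{0,q}(U)$ consists of the smooth
$(0,q)$-forms in the domain of $\dba^*$ that are supported in a neighborhood
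$U$ of $z_0$; see \cite{FK72}. The estimate holds with $\epsilon=\frac12$
exactly when condition $Z(q)$ holds \cite{Hor65,FK72}. For pseudoconvex
domains, Kohn \cite{Ko79} constructed an ideal $I^q(z_0)$ of germs and proved
\eqref{E:sub} for some $\epsilon>0$ when $1\in I^q(z_0)$. Catlin
\cite{Ca83,Ca87} then showed that on such domains \eqref{E:sub} is equivalent
to finite type. For $q=1$ this is the type of D'Angelo \cite{DA93}.

Harrington and Raich \cite{HR15} found a common generalization of
pseudoconvexity and $Z(q)$. Fix a Hermitian metric, which is also used to
define $\dba^*$. Let $c$ be the Levi matrix in an orthonormal frame, with
eigenvalues $\mu_1\le\dots\le\mu_m$. The boundary satisfies \emph{weak $Z(q)$}
if there is a smooth Hermitian matrix $\Upsilon$ such that
\begin{equation}\label{E:weak}
0\le\Upsilon\le1,\qquad \mu_1+\dots+\mu_q\ge\tr(\Upsilon c),
\end{equation}
and $\tr\Upsilon\ne q$. The case $\Upsilon=0$ is the weak $q$-convexity of Ho
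\cite{Ho91}. The case in which $\Upsilon$ is a projection includes
pseudoconcave boundaries and the $q$-pseudoconvex boundaries of \cite{Za08}.
On bounded domains, weak $Z(q)$ implies that $\dba$ has closed range
\cite{HR15}.

Subelliptic estimates have been proved in this class under additional
assumptions. Ho \cite{Ho85} adapted Kohn's ideals to some non-pseudoconvex
domains, with applications to $q=m$ and to diagonalizable Levi forms. Khanh
and Zampieri \cite{KZ11} reduced the estimate on $q$-pseudoconvex and
$q$-pseudoconcave domains to the existence of weights, and constructed the
weights in special cases. Coacalle \cite{Co25} proved the estimate for
$\dba_b$ on manifolds of hypersurface type and finite commutator type when
$0<\Upsilon<1$; in that case all derivatives in complex tangential directions
are controlled. In higher codimension there are results under nondegeneracy
conditions on the Levi form \cite{Sh83}, and results for functions that allow
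degenerate Levi forms \cite{HN00,AHNP}. These works leave the following

\begin{problem}
Under weak $Z(q)$ alone, does finite type, in the sense of Kohn or of
D'Angelo, imply a subelliptic estimate?
\end{problem}

The answer is yes for Kohn's type, taken in the right degree, and no for
D'Angelo's. Let $n_0$ and $n_1$ be the multiplicities of $0$ and $1$ as
eigenvalues of $\Upsilon(z_0)$, and set
\begin{equation}\label{E:kappa}
\kappa=m-\min(q,n_1)-\min(m-q,n_0).
\end{equation}
Since $n_1\le\tr\Upsilon(z_0)\le m-n_0$, we have
$\kappa\ge|q-\tr\Upsilon(z_0)|$, so $\kappa\ge1$ under weak $Z(q)$. We have
$\kappa=q$ if $\Upsilon=0$, $\kappa=|q-k|$ if $\Upsilon$ is a projection of
rank $k$, and $\kappa=m$ if $0<\Upsilon<1$.

A \emph{null $\kappa$-leaf} is a real submanifold of $b\Omega$ that is complex
tangential and that, at each of its points, is tangent to a
$\kappa$-dimensional complex subspace of the kernel of the Levi form. In
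Section \ref{S:ideals} we define $\Theta_\kappa(z_0)$, the largest order to
which shrinking families of submanifolds near $z_0$ can satisfy these
conditions.

\begin{theorema}
Suppose that \eqref{E:weak} holds on $b\Omega$ near $z_0$ and that
$\kappa\ge1$. Then the following conditions are equivalent, and they imply
\eqref{E:sub} near $z_0$ for some $\epsilon>0$.
\begin{itemize}
\item[\textup{(i)}] Kohn's ideal $I^\kappa(z_0)$ contains $1$.
\item[\textup{(ii)}] $\Theta_\kappa(z_0)<\infty$.
\end{itemize}
If $b\Omega$ is real-analytic, they hold if and only if some neighborhood of
$z_0$ contains no null $\kappa$-leaf.
\end{theorema}

Theorem \ref{T:CR} is the corresponding result for $\dba_b$ on CR manifolds of
any codimension. Our conditions are sufficient; we do not claim that they are
necessary, and we obtain no explicit value of $\epsilon$.

The following example shows that they cannot be replaced by finite D'Angelo
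type. In $\C^4$, with the Euclidean metric and $q=m=3$, let
\[
r=\Real w-\rho(z)^2,\qquad \rho=\Real z_3+|z_1|^2+|z_1|^4-|z_2|^2 .
\]
Let $L=\partial_{z_1}+(1+4|z_1|^2)^{1/2}\partial_{z_2}+b\,\partial_{z_3}$,
with $b$ determined by $L\rho=0$. Then $Lr=0$ and
$\partial\dba r(L,\bar L)=0$. Hence weak $Z(3)$ holds, with $\Upsilon$ the
projection orthogonal to $L$. On a holomorphic curve in $b\Omega$ through $0$,
the harmonic function $\Real w=\rho^2$ attains its minimum, so $w=\rho=0$.
Then $z_3=0$ and $|z_2|^2=|z_1|^2(1+|z_1|^2)$. As $\log(1+|z_1|^2)$ is
harmonic only for constant $z_1$, the curve is constant. Since $b\Omega$ is
real-analytic, its type at $0$ is therefore finite \cite{DA93}.

Now take an orthonormal frame $L_1,\dots,L_4$ with $L_jr=0$ for $j\le3$, the
dual frame $\omega^j$, and a cut-off function $\zeta$ equal to $1$ near $0$.
Put
\[
u_\lambda=\zeta\,e^{\lambda(2r-\bar w)}\,
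\bar\omega^1\wedge\bar\omega^2\wedge\bar\omega^3 .
\]
The exponential has modulus $e^{\lambda(r-\rho^2)}$. The function $2r-\bar w$
is annihilated by $L_1,L_2,L_3$, and $\bar L_4(2r-\bar w)=O(\rho^2)$. Thus
both $\|u_\lambda\|^2$ and the right side of \eqref{E:sub} have size
$\lambda^{-3/2}$ as $\lambda\to\infty$. The factor
$e^{i\lambda\operatorname{Im}w}$ makes the left side at least of size
$\lambda^{2\epsilon-3/2}$, so \eqref{E:sub} fails for every $\epsilon>0$. The
obstruction is the null $2$-leaf $\{w=\rho=0\}$, which is not a complex
manifold.

The proof uses Kohn's method of multipliers. The main difficulty is that the
derivatives $\bar L_ju$, on which his argument depends, are no longer
controlled. The integration by parts of \cite{HR15} controls only
$(1-\Upsilon)\bar Lu$ and the adjoint derivatives in the range of $\Upsilon$.
We show that the gradient $v$ of a multiplier then produces two new
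multipliers: contraction with $(1-\Upsilon)v$, and exterior multiplication by
$\Upsilon v$. The anticommutation relations show that these operators have no
common kernel once there are $m-\kappa+1$ independent gradients. This is the
source of the shift from $q$ to $\kappa$. To pass from ideals to geometry
without analyticity, we replace the generic point of a variety by a minimal
prime ideal of smooth germs.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the form, or of
the parameter, under consideration.

\section{The Characteristic Bundle and its Ideals}\label{S:ideals}

In this section we carry Kohn's ideals over to CR manifolds of any codimension
and define the order of contact. No sign condition is used before Section
\ref{S:basic}.

Let $M$ be a smooth CR manifold of CR dimension $m$ and codimension
$\ell\ge1$. Choose a local frame $L_1,\dots,L_m$ of $T^{1,0}M$, and real
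vector fields $T_1,\dots,T_\ell$ that complete the $L_j,\bar L_j$ to a frame.
For a real covector $\xi$ put $p_j=\xi(\bar L_j)$ and $\tau_a=\xi(T_a)$. These
are fiber coordinates on $T^*M$. Let
\[
\Sigma=\{p=0,\ \tau\ne0\},\qquad S=\Sigma/\R_+ .
\]
We regard a function on $S$ as a function of $(x,p,\tau)$ that is independent
of $p$ and homogeneous of degree zero in $\tau$. On $S$ we have the real
$1$-form $\theta=\xi/|\tau|$, the Hermitian Levi matrix $c$, and vector fields
$W_j$, given by
\[
c_{jk}=\frac{i\,\xi([L_k,\bar L_j])}{|\tau|},\qquad
W_j=\bar L_j+\sum_a\xi([\bar L_j,T_a])\frac{\partial}{\partial\tau_a}.
\]
The fields $W_j$ commute with dilations of $\Sigma$, so they descend to $S$.
The Poisson bracket satisfies $\{\xi(X),\xi(Y)\}=\xi([X,Y])$. Hence, for any
function $f$ on $S$,
\begin{equation}\label{E:poisson}
\{p_j,f\}=W_jf,\qquad \{p_j,\bar p_k/|\tau|\}=ic_{jk}\qquad\text{on }\Sigma .
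\end{equation}
For $\alpha\in\C^m$ we write $W_\alpha=\sum\alpha_jW_j$, and we write
$\alpha c$ for the vector with entries $\sum_j\alpha_jc_{jk}$.

\begin{lemma}\label{L:cauchy}
We have $\theta(W_\alpha)=0$. For each vector field $Y$ on $S$, the function
$d\theta(W_\alpha,Y)$ is a smooth combination of $\theta(Y)$ and the entries
of $\alpha c$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\tilde\theta=|\tau|\theta$ on $\Sigma$. By
Cartan's formula, $d\tilde\theta(W_j,\cdot)$ vanishes on
$\partial/\partial\tau_a$. It vanishes on $T_a$ by the definition of $W_j$,
and on $\bar L_k$ by integrability. Its value on $L_k$ is $-i|\tau|c_{jk}$.
Finally, $d\theta=|\tau|^{-1}d\tilde\theta+d(|\tau|^{-1})\wedge\tilde\theta$.
\end{proof}

Fix $\gamma_0\in S$ and an integer $1\le\kappa\le m$. Let $\mathcal E$ be the
ring of germs at $\gamma_0$ of smooth complex-valued functions on $S$. An
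ideal $I$ is \emph{real radical} if $g\in I$ whenever $|g|^N\le|f|$ for some
$f\in I$ and some $N$. Such an ideal is radical and is closed under
conjugation.

\begin{definition}
The vectors \emph{attached} to an ideal $I$ are the columns of $c$ and the
vectors $Wf=(W_1f,\dots,W_mf)$ with $f\in I$. We call $I$
\emph{$\kappa$-closed} if it is real radical and contains every minor of order
$m-\kappa+1$ of every matrix whose columns are attached to $I$. The smallest
$\kappa$-closed ideal is denoted by $I^\kappa(\gamma_0)$.
\end{definition}

The next definition is modeled on the families of shrinking manifolds in
\cite{Ca83}. Fix coordinates $y$ on $S$ near $\gamma_0$. For an immersion $F$
of a ball in $\R^k$ into $S$, define a function on the ball by
\[
\delta(F)=|F^*\theta|+\min_E\ \max_{\alpha\in E,\ |\alpha|=1}
\Big(|\alpha c|+\operatorname{dist}\big(W_\alpha,\,
\C\otimes\operatorname{im}dF\big)\Big).
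\]
Here $E$ ranges over the $\kappa$-dimensional subspaces of $\C^m$, and $c$ and
$W_\alpha$ are evaluated at $F(s)$. The image of $F$ is a \emph{null
$\kappa$-leaf} if $\delta(F)\equiv0$.

\begin{definition}
A \emph{family of order $\eta$} consists of smooth maps
$F_t:\{s\in\R^k:|s|<t\}\to S$, for some $k\ge1$ and a sequence $t\to0$, such
that $F_t(0)\to\gamma_0$ and
\begin{equation}\label{E:family}
|\partial^\beta F_t|\le C_\beta t^{1-|\beta|}\ \ (|\beta|\ge1),\qquad
|dF_t\,v|\ge C^{-1}|v|,\qquad \delta(F_t)\le Ct^\eta .
\end{equation}
The supremum of the orders of such families is denoted by
$\Theta_\kappa(\gamma_0)$.
\end{definition}

\begin{remark}\label{R:frames}
These notions do not depend on the frames. A change of the $L_j$ acts linearly
on the $W_j$. A change of the $T_a$ changes the extension of $f$ off $\Sigma$,
and by \eqref{E:poisson} this adds to $Wf$ a combination of the columns of
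$c$.

If $M=b\Omega$, then $S$ consists of two copies of $M$. On the copy that
contains $\gamma_0=-i\partial r(z_0)$, we have $W_j=\bar L_j$, and $c_{jk}$ is
a positive multiple of $\partial\dba r(L_k,\bar L_j)$. Thus
$I^\kappa(\gamma_0)$ is Kohn's ideal $I^\kappa(z_0)$ restricted to $b\Omega$,
and the null leaves are those of the introduction. We put
$\Theta_\kappa(z_0)=\Theta_\kappa(\gamma_0)$.
\end{remark}

\section{Ideal Type and Order of Contact}\label{S:contact}

The aim of this section is the following theorem.

\begin{theorem}\label{T:type}
We have $1\in I^\kappa(\gamma_0)$ if and only if
$\Theta_\kappa(\gamma_0)<\infty$. If $M$ is real-analytic, this holds if and
only if some neighborhood of $\gamma_0$ contains no null $\kappa$-leaf.
\end{theorem}

For real-analytic pseudoconvex boundaries, Kohn \cite{Ko79} showed that a
proper ideal $I^\kappa$ leads to a variety tangent to $\kappa$ null
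directions. Diederich and Forn{\ae}ss \cite{DF78} then studied the Lie algebra
generated by these directions. We take the same two steps modulo a prime
ideal. The first lemma is an analogue of the classical fact that the minimal
primes of a radical differential ideal are differential.

\begin{lemma}\label{L:prime}
Every proper $\kappa$-closed ideal $I$ lies in a $\kappa$-closed prime ideal.
\end{lemma}

\begin{proof}
Let $\pp$ be a minimal prime over $I$. Since $I$ is radical, for each
$f\in\pp$ there is $h\notin\pp$ with $hf\in I$. If $|g|^N\le|f|$, then
$|hg|^N\le C|hf|$. Hence $hg\in I$ and $g\in\pp$, so $\pp$ is real radical.

Moreover, $W(hf)\equiv h\,Wf$ modulo $\pp$. Therefore a minor formed from
vectors attached to $\pp$, multiplied by some element outside $\pp$, is
congruent modulo $\pp$ to a minor formed from vectors attached to $I$. If its
order is $m-\kappa+1$, it follows that it lies in $\pp$.
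\end{proof}

Fix such a prime $\pp$, and let $\mathbb K$ be the fraction field of
$\mathcal E/\pp$. The attached vectors span a subspace of $\mathbb K^m$ of
dimension at most $m-\kappa$. Clearing denominators, we find
$\alpha^1,\dots,\alpha^\kappa\in\mathcal E^m$, independent over $\mathbb K$,
such that the entries of $\alpha^ic$ lie in $\pp$ and the fields
$Z_i=W_{\alpha^i}$ satisfy $Z_i\pp\subset\pp$. Consider the following spaces
of germs of complex vector fields:
\[
\mathcal T=\{Y:\ Y\pp\subset\pp,\ \theta(Y)\in\pp\},\qquad
\mathcal C=\{Y\in\mathcal T:\ [Y,\mathcal T]\subset\mathcal T\}.
\]
The space $\mathcal C$ is closed under conjugation, and it is a Lie algebra by
the Jacobi identity. It contains each $Z_i$. Indeed, for $Y\in\mathcal T$ the
bracket $[Z_i,Y]$ preserves $\pp$, and Lemma \ref{L:cauchy} gives
\[
\theta([Z_i,Y])=Z_i\theta(Y)-d\theta(Z_i,Y)\in\pp .
\]

Let $k\ge1$ be the rank of $\mathcal C$ over $\mathbb K$, and choose real
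fields $X_1,\dots,X_k\in\mathcal C$ that are independent over $\mathbb K$. Set
\[
X_s=\sum s_iX_i,\qquad \Phi(y,s)=\exp(X_s)\,y,\qquad
g=|X_1\wedge\dots\wedge X_k|^2\,|\alpha^1\wedge\dots\wedge\alpha^\kappa|^2 .
\]
Since $\pp$ is prime and real radical, $g\notin\pp$. Let $\mathcal F$ be the
finite collection of forms consisting of $\theta$, the entries of the
$\alpha^ic$, and the contractions of the $Z_i$ with the forms $dy^J$,
$|J|=k+1$. Each of these forms takes values in $\pp$ when its arguments lie in
$\mathcal C$. For the contractions this holds because any $k+1$ elements of
$\mathcal C$ are dependent over $\mathbb K$.

\begin{lemma}\label{L:exp}
For $\omega\in\mathcal F$, every Taylor coefficient of
$\Phi(y,\cdot)^*\omega$ at $s=0$, regarded as a germ in $y$, belongs to $\pp$.
\end{lemma}

\begin{proof}
The derivative $\partial\Phi/\partial s_i$ is the value at $\Phi(y,s)$ of the
field
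\[
Y_i(s)=\int_0^1(\exp\lambda X_s)_*X_i\,d\lambda\ \sim\
\sum_{\nu\ge0}\frac{(-\operatorname{ad}X_s)^\nu X_i}{(\nu+1)!},
\]
where $\sim$ denotes the Taylor series in $s$. The coefficients of this series
lie in $\mathcal C$. Hence the function
$G(y,s)=\omega(Y_{i_1}(s),Y_{i_2}(s),\dots)(y)$ has its Taylor coefficients in
$\pp$. The same is true of $G(\Phi(y,s),s)\sim\sum_\nu X_s^\nu G/\nu!$,
because each $X_i$ preserves $\pp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:type}]
Suppose first that $I^\kappa(\gamma_0)$ is proper, and use the objects
constructed above. Fix $N$. Let $f\in\pp$ be the sum of the squared moduli of
the coefficients of order less than $N$ in Lemma \ref{L:exp}. Since
$g\notin\pp$, for each integer $\nu\ge1$ the inequality
$g^{4N}\le\nu^{4N}f$ fails at points arbitrarily near $\gamma_0$. Thus there
are points $y_\nu\to\gamma_0$ with
\[
f(y_\nu)<\sigma^{4N},\qquad \sigma=g(y_\nu)/\nu .
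\]
Note that $\sigma>0$ and $\sigma\to0$. For $|s|\lesssim\sigma^2$, Taylor's
formula gives $\Phi(y_\nu,\cdot)^*\omega=O(\sigma^{2N})$ for all
$\omega\in\mathcal F$. The quantities
\[
|\partial_{s_1}\Phi\wedge\dots\wedge\partial_{s_k}\Phi|
\quad\text{and}\quad
|\alpha^1\wedge\dots\wedge\alpha^\kappa|\circ\Phi
\]
are $\gtrsim g(y_\nu)\ge\sigma$ at $s=0$, so they remain $\gtrsim\sigma$ for
$|s|\lesssim\sigma^2$.

Choose a linear map $R$ such that $d_s\Phi(y_\nu,0)R$ is an isometry. Then
$\|R\|\lesssim\sigma^{-1}$. Put $t=\sigma^3$ and $F_t(s)=\Phi(y_\nu,Rs)$ for
$|s|<t$. We have
$|\partial^\beta F_t|\lesssim\sigma^{-|\beta|}\le t^{1-|\beta|}$ for
$|\beta|\ge2$, and $dF_t$ differs from an isometry by $O(\sigma)$. Also
$F_t^*\theta=O(\sigma^{2N-1})$, and
\[
\operatorname{dist}(Z_i,\C\otimes\operatorname{im}dF_t)=
\frac{|Z_i\wedge\partial_{s_1}\Phi\wedge\dots\wedge\partial_{s_k}\Phi|}
{|\partial_{s_1}\Phi\wedge\dots\wedge\partial_{s_k}\Phi|}
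\lesssim\sigma^{2N-1}.
\]
Take for $E$ the span of the $\alpha^i$. A unit vector in $E$ is a combination
of the $\alpha^i$ with coefficients $O(\sigma^{-1})$. Hence
$\delta(F_t)\lesssim\sigma^{2N-2}$, and the family has order $(2N-2)/3$. Since
$N$ is arbitrary, $\Theta_\kappa(\gamma_0)=\infty$.

For the converse, let $J$ be the set of germs $f$ with the following property:
for each $N$ there is $\eta$ such that $\sup|f\circ F_t|=O(t^N)$ for every
family of order $\eta$. This is a real radical ideal. Let $f\in J$ and
$N\ge2$. The second derivatives of $f\circ F_t$ are $O(t^{-1})$, so
interpolation gives $d(f\circ F_t)=O(t^{N/2-1})$. By \eqref{E:family}, each
vector $v$ attached to $J$ then satisfies
\[
\sum\alpha_jv_j=O(t^{N/2-1}+t^\eta)
\]
along $F_t$, once $\eta$ is large, for all unit vectors $\alpha$ in the
minimizing subspace $E$. A matrix with attached columns is therefore this
close to a matrix of rank at most $m-\kappa$. Hence $J$ is $\kappa$-closed and
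contains $I^\kappa(\gamma_0)$. If $\Theta_\kappa(\gamma_0)=\infty$, then
$1\notin J$.

Finally, let $M$ be real-analytic, and choose analytic frames. If null
$\kappa$-leaves come arbitrarily near $\gamma_0$, then sufficiently small
pieces of them form a family of every order. Conversely, suppose that
$I^\kappa(\gamma_0)$ is proper. Its intersection with the ring of analytic
germs is $\kappa$-closed in that ring, and the whole construction can be
repeated there. Let $V$ be the germ of the zero set of $\pp$. If $g$ vanished
on $V$, then {\L}ojasiewicz's inequality \cite[Theorem 6.4]{BM88} would give
$g\in\pp$. So there are points $y\in V$ arbitrarily near $\gamma_0$ with
$g(y)\ne0$.

The coefficients of $\Phi(y,\cdot)^*\omega$ are analytic germs in $(y,s)$. By
Lemma \ref{L:exp} and Krull's intersection theorem, they lie in the ideal
generated by $\pp$. They therefore vanish for $y\in V$ and small $s$. If also
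$g(y)\ne0$, then $\Phi(y,\cdot)$ parametrizes a null $\kappa$-leaf through
$y$.
\end{proof}

\section{A Microlocal Basic Estimate}\label{S:basic}

In this section we determine which derivatives are controlled under
\eqref{E:weak}. The integration by parts is that of \cite{HR15}; for a
microlocal version in hypersurface type, see \cite{Co25}.

Give $T^{1,0}M$ a Hermitian metric, take the $L_j$ orthonormal, and fix a
smooth density on $M$. Let $0\le q\le m$. We assume that \eqref{E:weak} holds
near $\gamma_0$ in $S$, where $\Upsilon$ is now a smooth matrix function on
$S$. We define $\kappa$ by \eqref{E:kappa}, using $\Upsilon(\gamma_0)$.

We work in a coordinate chart and extend the frame to all of $\R^{2m+\ell}$,
constant outside a compact set. Forms are Schwartz functions with values in
$\Lambda^q\C^m$. We write $\Psi^s$ for the classical pseudodifferential
operators of order $s$, and $\Lambda^s=(1-\Delta)^{s/2}$. We use the sharp
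G{\aa}rding inequality for systems \cite{LN66}, \cite[\S18.1]{Hor85}: if
$G\in\Psi^s$ has nonnegative Hermitian principal symbol, then
$\Real(Gu,u)\ge-C\|u\|^2_{(s-1)/2}$.

Let $e_j$ be exterior multiplication by the $j$-th basis vector. Up to terms
of order zero, $\dba_b$ is the operator $D=\sum e_j\bar L_j$. Put
\[
Q(u)=\|Du\|^2+\|D^*u\|^2+\|u\|^2 .
\]
The relation $e_je_k^*+e_k^*e_j=\delta_{jk}$ gives
\begin{equation}\label{E:bochner}
D^*D+DD^*=\sum_j\bar L_j^*\bar L_j+\sum_{j,k}[\bar L_j,\bar L_k^*]\,e_je_k^* .
\end{equation}
On $\Sigma$, the principal symbol of $[\bar L_j,\bar L_k^*]$ is
$|\tau|c_{jk}$.

After multiplying by a cut-off function, we may assume that $\Upsilon$ is a
globally defined symbol with $0\le\Upsilon\le1$. Let $Y=(Y_{jk})$ be a
self-adjoint matrix of operators in $\Psi^0$ with principal symbol $\Upsilon$.
Define scalar operators $A_j,B_j$ and a quadratic form $\QQ$ by
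\[
B_j=\sum_kY_{jk}\bar L_k,\qquad A_j=\bar L_j-B_j,\qquad
\QQ(u)=Q(u)+\sum_j\left(\|A_ju\|^2+\|B_j^*u\|^2\right).
\]

\begin{proposition}\label{P:basic}
There is a scalar operator $\chi\in\Psi^0$, elliptic at $\gamma_0$, such that
$\QQ(\chi u)\lesssim Q(u)$.
\end{proposition}

\begin{proof}
Take $\chi$ microsupported in a small conic neighborhood of $\gamma_0$, and
put $w=\chi u$. Then $Q(w)\lesssim Q(u)$. Set
$\mathcal R=\QQ(w)^{1/2}\|w\|+\|u\|^2$. For any matrix $R\in\Psi^0$ the
commutator $[R,B_j]$ has order zero, since $B_j$ is scalar. Therefore
\begin{equation}\label{E:error}
(R\bar L_jw,w)=(RA_jw,w)+(Rw,B_j^*w)+O(\|w\|^2)=O(\mathcal R).
\end{equation}
Taking adjoints, we see that the same bound holds with $\bar L_j^*$ in place
of $\bar L_j$. A symbol that vanishes on $\Sigma$ is a combination of the
$p_j$ and $\bar p_j$. Thus $(Gw,w)=O(\mathcal R)$ whenever $G\in\Psi^1$ has a
principal symbol that vanishes on $\Sigma$ near the microsupport of $\chi$. In
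particular, the columns $h=(\bar L_jw)_j$ and $h'=(\bar L_j^*w)_j$ satisfy
\begin{equation}\label{E:half}
\|h\|_{-1/2}^2+\|h'\|_{-1/2}^2=O(\mathcal R).
\end{equation}

Modulo $\Psi^0\bar L_k+\Psi^0\bar L_j^*$, we have
\[
\bar L_j^*Y_{jk}\bar L_k\equiv
\bar L_kY_{jk}\bar L_j^*-Y_{jk}[\bar L_k,\bar L_j^*].
\]
Write $\|h\|^2=((1-Y)h,h)+(Yh,h)$, and apply this relation to the second term.
Together with \eqref{E:bochner} and \eqref{E:error}, it gives
\begin{equation}\label{E:identity}
\|Dw\|^2+\|D^*w\|^2=((1-Y)h,h)+(Y^th',h')+\Real(Gw,w)+O(\mathcal R).
\end{equation}
Here $Y^t=(Y_{kj})$, and $G\in\Psi^1$ has principal symbol
\[
|\tau|\Big(\sum c_{jk}e_je_k^*-\tr(\Upsilon c)\Big)
\]
multiplied by a nonnegative cut-off function equal to $1$ near the
microsupport of $\chi$. The least eigenvalue of $\sum c_{jk}e_je_k^*$ on
$\Lambda^q\C^m$ is $\mu_1+\dots+\mu_q$. By \eqref{E:weak} the symbol of $G$ is
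nonnegative, so $\Real(Gw,w)\ge-C\|w\|^2$.

The symbols $\Upsilon-\Upsilon^2$ and $\Upsilon^t-(\Upsilon^t)^2$ are also
nonnegative. The sharp G{\aa}rding inequality and \eqref{E:half} give
\[
((1-Y)h,h)\ge\|(1-Y)h\|^2-C\mathcal R,\qquad
(Y^th',h')\ge\|Y^th'\|^2-C\mathcal R .
\]
The entries of $(1-Y)h$ are the $A_jw$. The entries of $Y^th'$ differ from the
$B_j^*w$ by operators of order zero applied to $w$. Thus \eqref{E:identity}
yields $\QQ(w)\lesssim Q(u)+\QQ(w)^{1/2}\|w\|$, and the last term can be
absorbed.
\end{proof}

\section{Subelliptic Multipliers}\label{S:multipliers}

We keep the assumptions of Section \ref{S:basic}. In this section we prove
that the elements of $I^\kappa(\gamma_0)$ are multipliers for forms of degree
$q$.

\begin{definition}
Let $g$ be a conic germ at $\gamma_0$ of a matrix symbol, homogeneous of
degree zero and acting on $\Lambda^q\C^m$. We call $g$ a \emph{multiplier} if,
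for some representative and some $0<\epsilon\le\frac12$,
\[
\|\Op(g)u\|_\epsilon^2\lesssim\QQ(u).
\]
The set of scalar multipliers that belong to $\mathcal E$ is denoted by $\MM$.
\end{definition}

Multipliers are closed under sums and under left multiplication by matrix
symbols. In particular, any representative with sufficiently small conic
support may be used in the definition.

\begin{theorem}\label{T:mult}
If $\kappa\ge1$, then $I^\kappa(\gamma_0)\subset\MM$. If moreover
$1\in I^\kappa(\gamma_0)$, then there are $\epsilon>0$ and a scalar operator
$R\in\Psi^0$, elliptic at $\gamma_0$, such that
\begin{equation}\label{E:micro}
\|Ru\|_\epsilon^2\lesssim Q(u).
\end{equation}
\end{theorem}

The proof requires three lemmas. The first is a microlocal form of Kohn's
radical property \cite{Ko79}.

\begin{lemma}\label{L:radical}
The scalar multipliers form a real radical ideal. Every matrix symbol that
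vanishes on $\Sigma$ is a multiplier.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be scalar. If $|g|\le|f|$, we apply the sharp G{\aa}rding
inequality to $|\xi|^{2\epsilon}(|f|^2-|g|^2)$, which has order at most $1$,
and obtain
\begin{equation}\label{E:dominate}
\|\Op(g)u\|_\epsilon^2\le\|\Op(f)u\|_\epsilon^2+C\|u\|^2 .
\end{equation}
We also have
\[
\|\Op(g)u\|_{\epsilon/2}^2\lesssim\|\Op(|g|^2)u\|_\epsilon\|u\|+\|u\|^2 .
\]
If $|g|^N\le|f|$ and $f$ is a multiplier, then the first inequality shows that
$|g|^{2^\nu}$ is a multiplier for large $\nu$. Repeated use of the second
shows that $g$ is one.

The principal symbols of $A_j$ and $B_j$ are $ia_j$ and $ib_j$, where
$a=(1-\Upsilon)p$ and $b=\Upsilon p$. By the definition of $\QQ$, the symbols
$a_j/|\tau|$ and $\bar b_j/|\tau|$ are multipliers. So are their conjugates,
and hence so are $p_j/|\tau|$ and $\bar p_j/|\tau|$. These generate the ideal
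of symbols that vanish on $\Sigma$.
\end{proof}

For $v\in\C^m$ let $e(v)=\sum v_je_j$.

\begin{lemma}\label{L:gradient}
If $v$ is attached to $\MM$, then $e(\Upsilon v)$ and $e(v-\Upsilon v)^*$ are
multipliers.
\end{lemma}

\begin{proof}
Consider an operator $X=\sum E_jR_j$, where the $E_j$ are constant matrices,
the $R_j\in\Psi^1$ are scalar, and
\begin{equation}\label{E:X}
\|Xu\|^2+\sum\|R_j^*u\|^2\lesssim\QQ(u).
\end{equation}
Let $f$ be a scalar multiplier with exponent $\epsilon$. Put $F=\Op(f)$ and
$G=[X,F]\in\Psi^0$. Then
\[
\|Gu\|_{\epsilon/2}^2=(Fu,X^*\Lambda^\epsilon Gu)-(Xu,F^*\Lambda^\epsilon Gu).
\]
Since the $R_j$ are scalar, $X^*\Lambda^\epsilon G$ equals
$\sum E_j^*\Lambda^\epsilon GR_j^*$ modulo $\Psi^\epsilon$. The first term is
therefore bounded by
\[
C\|Fu\|_\epsilon\Big(\sum\|R_j^*u\|+\|u\|\Big).
\]
Since $F$ is scalar, the second term is bounded by
$C\|Xu\|(\|F^*u\|_\epsilon+\|u\|)$. By \eqref{E:dominate} and \eqref{E:X},
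both terms are $\lesssim\QQ(u)$. Hence the principal symbol of $G$ is a
multiplier.

Condition \eqref{E:X} holds for each of the operators
\[
\sum e_jB_j=D-\sum e_jA_j,\qquad \sum e_j^*A_j^*=D^*-\sum e_j^*B_j^* .
\]
We use the first with $f$ and the second with $\bar f$. It follows that
\[
\sum\{b_j,f\}\,e_j\qquad\text{and}\qquad\sum\overline{\{a_j,f\}}\;e_j^*
\]
are multipliers. On $\Sigma$ they equal $e(\Upsilon v)$ and
$e(v-\Upsilon v)^*$, where $v_j=\{p_j,f\}$. By Lemma \ref{L:radical} only the
values on $\Sigma$ matter. By \eqref{E:poisson}, the choices $f\in\MM$ and
$f=-i\bar p_k/|\tau|$ give all the attached vectors.
\end{proof}

Given $v^1,\dots,v^\nu\in\C^m$ and a Hermitian matrix $0\le\Upsilon\le1$,
define a nonnegative endomorphism of $\Lambda^q\C^m$ by
\begin{equation}\label{E:K}
K=\sum_i\Big(e(\Upsilon v^i)^*\,e(\Upsilon v^i)
+e(v^i-\Upsilon v^i)\,e(v^i-\Upsilon v^i)^*\Big).
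\end{equation}

\begin{lemma}\label{L:linear}
Let $n_0$ and $n_1$ be the multiplicities of $0$ and $1$ as eigenvalues of
$\Upsilon$. If $\det K=0$, then the span $V$ of the $v^i$ has dimension at
most $\min(q,n_1)+\min(m-q,n_0)$.
\end{lemma}

\begin{proof}
Let $u\ne0$ lie in the kernel of $K$. Then
\begin{equation}\label{E:kernel}
e(\Upsilon v)u=0,\qquad e(v-\Upsilon v)^*u=0,\qquad v\in V .
\end{equation}
The anticommutator of these two operators is the scalar
$\langle\Upsilon v,v-\Upsilon v\rangle$, which must therefore vanish. Since
$\Upsilon(1-\Upsilon)\ge0$, we obtain $\Upsilon(1-\Upsilon)v=0$. Thus
$\Upsilon V\subset\ker(1-\Upsilon)$ and $(1-\Upsilon)V\subset\ker\Upsilon$.
These two spaces have dimensions at most $n_1$ and $n_0$.

By the first equation in \eqref{E:kernel}, $u$ is divisible by the exterior
product of a basis of $\Upsilon V$. Hence $\dim\Upsilon V\le q$. By the
second, $u$ lies in the $q$-th exterior power of the orthogonal complement of
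$(1-\Upsilon)V$. Hence $\dim(1-\Upsilon)V\le m-q$. The lemma follows, since
$V\subset\Upsilon V+(1-\Upsilon)V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mult}]
We show that $\MM$ is $\kappa$-closed. It is real radical by Lemma
\ref{L:radical}. Let $v^1,\dots,v^{m-\kappa+1}$ be attached to $\MM$, and let
$g$ be a maximal minor of the matrix with these columns. By Lemma
\ref{L:gradient} the matrix $K$ in \eqref{E:K} is a multiplier. Multiplying by
its adjugate gives $\det K\in\MM$.

Both $g$ and $\det K$ are polynomials in the real and imaginary parts of the
entries of the $v^i$ and of $\Upsilon$. Consider them on the compact
semialgebraic set
\[
|v^i|\le C,\qquad 0\le\Upsilon\le1,\qquad
\|\Upsilon-\Upsilon(\gamma_0)\|\le\delta_0 .
\]
For small $\delta_0$, the multiplicities $n_0$ and $n_1$ on this set do not
exceed those of $\Upsilon(\gamma_0)$. By Lemma \ref{L:linear} and
\eqref{E:kappa}, $g$ vanishes wherever $\det K$ does. {\L}ojasiewicz's
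inequality gives $|g|^N\le C\det K$ on this set for some $N$, and hence also
near $\gamma_0$. Thus $g\in\MM$, which proves the inclusion.

If $1\in\MM$, then $\|R'u\|_\epsilon^2\lesssim\QQ(u)$ for some scalar $R'$
that is elliptic at $\gamma_0$. By Proposition \ref{P:basic}, the operator
$R=R'\chi$ satisfies \eqref{E:micro}.
\end{proof}

\begin{theorem}\label{T:CR}
Let $M$ be a smooth CR manifold of any codimension, let $x_0\in M$, and let
$0\le q\le m$. Suppose that near each $\gamma\in S$ lying over $x_0$,
condition \eqref{E:weak} holds with a matrix $\Upsilon$ for which $\kappa\ge1$
and $\Theta_\kappa(\gamma)<\infty$. Then there is $\epsilon>0$ such that
\[
\|u\|_\epsilon^2\lesssim\|\dba_bu\|^2+\|\dba_b^*u\|^2+\|u\|^2
\]
for all smooth $(0,q)$-forms $u$ supported near $x_0$.
\end{theorem}

\begin{proof}
Theorems \ref{T:type} and \ref{T:mult} give \eqref{E:micro} at each
characteristic covector over $x_0$. At the other covectors the operator
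\eqref{E:bochner} is elliptic, so \eqref{E:micro} holds with $\epsilon=1$. The
cosphere over $x_0$ is compact, and a microlocal partition of unity completes
the proof.
\end{proof}

\begin{remark}
In hypersurface type, weak $Y(q)$ gives \eqref{E:weak} with $\kappa\ge1$ on
both components of $S$. If $0<\Upsilon<1$, then $\kappa=m$, and the condition
$1\in I^m$ is finite commutator type; this is the case treated in \cite{Co25}.
If $M$ is compact and the hypothesis of Theorem \ref{T:CR} holds at every
point, then by \cite{KN65} the Kohn Laplacian on $(0,q)$-forms is hypoelliptic
and has compact resolvent.
\end{remark}

\section{Estimates up to the Boundary}\label{S:boundary}

In this section we return to the domain $\Omega$ and deduce \eqref{E:sub} from
\eqref{E:micro}. For pseudoconvex domains such a reduction appears in
\cite{Ko02}. We include a proof that uses no sign condition. Let $Q_\Omega(u)$
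denote the expression in parentheses in \eqref{E:sub}, and let $\vartheta$ be
the formal adjoint of $\dba$.

\begin{lemma}\label{L:dirichlet}
Let $a$ be a smooth endomorphism of the bundle of $(0,q)$-forms. If
$u\in\mathcal D^{0,q}(U)$ and $au=0$ on $b\Omega$, then
$\|au\|_1^2\lesssim Q_\Omega(u)$.
\end{lemma}

\begin{proof}
The operator $\Box=\dba\vartheta+\vartheta\dba$ has a scalar elliptic
principal symbol, so $[\Box,a]$ has order one. In the norm dual to
$H^1_0(\Omega)$, we therefore have
\[
\|\Box(au)\|_{-1}\lesssim\|\dba u\|+\|\vartheta u\|+\|u\| .
\]
Since $au\in H^1_0(\Omega)$, G{\aa}rding's inequality gives
$\|au\|_1\lesssim\|\Box(au)\|_{-1}+\|u\|$.
\end{proof}

\begin{proposition}\label{P:reduction}
If \eqref{E:micro} holds on $M=b\Omega$ in degree $q$ at
$\gamma_0=-i\partial r(z_0)$, then \eqref{E:sub} holds near $z_0$.
\end{proposition}

\begin{proof}
Choose an orthonormal frame $L_1,\dots,L_{m+1}$ with $L_jr=0$ for $j\le m$,
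and let $\omega^j$ be the dual frame. Write $u=v+u'$, where $u'$ consists of
the terms that contain $\bar\omega^{m+1}$. The boundary condition says that
$u'=0$ on $b\Omega$. By Lemma \ref{L:dirichlet},
\begin{equation}\label{E:normal}
\|u'\|_1^2+\|rv\|_1^2\lesssim Q_\Omega(u).
\end{equation}
It follows that $Q_\Omega(v)\lesssim Q_\Omega(u)$. Up to terms of order zero,
\[
\dba v=\sum_{j\le m}e_j\bar L_jv+\bar\omega^{m+1}\wedge\bar L_{m+1}v,\qquad
\vartheta v=-\sum_{j\le m}e_j^*L_jv ,
\]
and the two terms in $\dba v$ are pointwise orthogonal.

Normalize $\bar L_{m+1}$ so that it takes the value $1$ on $r$, and use the
flow of its real part to introduce coordinates $(x,r)$ with $x\in b\Omega$.
The normalized field is $\partial_r+iT$, where $T$ is real and tangent to the
level sets of $r$. Since this field has type $(0,1)$, we have
$\gamma_0(T)=\frac12$. By \eqref{E:normal} we may freeze the coefficients of
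$T$ and of $L_1,\dots,L_m$ at $r=0$. Thus
\begin{equation}\label{E:frozen}
\int_{r<0}Q(v(\cdot,r))\,dr+\|(\partial_r+iT)v\|^2\lesssim Q_\Omega(u),
\end{equation}
where $Q$ is the form on $b\Omega$ defined in Section \ref{S:basic}.

Shrink $U$, and choose scalar operators $R_+,R_0,R_-\in\Psi^0$, acting in $x$,
whose sum is the identity over $U$ modulo a smoothing operator. We take $R_+$
microsupported where the operator $R$ in \eqref{E:micro} is elliptic, $R_0$
microsupported off $\Sigma$, and $R_-$ microsupported near $-\gamma_0$.
Applying \eqref{E:micro} and ellipticity for each fixed $r$, and then using
\eqref{E:frozen}, we obtain
\[
|||R_+v|||_\epsilon^2+|||R_0v|||_1^2\lesssim Q_\Omega(u).
\]

The symbol of $iT$ is $-\xi(T)$, which is positive near $-\gamma_0$. Hence
there is a positive self-adjoint elliptic operator $H\in\Psi^1$, independent
of $r$, such that $(H-iT)R_-\in\Psi^0$. Put $w=R_-v$. By \eqref{E:frozen},
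$\|(\partial_r+H)w\|^2\lesssim Q_\Omega(u)$. On the other hand,
\[
\|(\partial_r+H)w\|^2=\|\partial_rw\|^2+\|Hw\|^2+(Hw,w)\big|_{r=0}
\ge\|Hw\|^2 .
\]
Therefore $|||R_-v|||_1^2\lesssim Q_\Omega(u)$. Adding the three estimates and
\eqref{E:normal} gives \eqref{E:sub}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Remark \ref{R:frames}, the equivalences are Theorem \ref{T:type} for
$M=b\Omega$ and $\gamma_0=-i\partial r(z_0)$. If $1\in I^\kappa(z_0)$, then
Theorem \ref{T:mult} gives \eqref{E:micro}, and Proposition \ref{P:reduction}
gives \eqref{E:sub}.
\end{proof}

\begin{remark}
The number $\kappa$ cannot be increased in general. Let $0\le k<q<m$, write
$z=(z',z'',z''')\in\C^k\times\C^{m-q}\times\C^{q-k}$, and let
$r=\Real w-|z'|^2+|z''|^2$. Use the metric in which the fields
$\partial_{z_j}-2r_{z_j}\partial_w$ and $\partial_w$ are orthonormal. Then
\eqref{E:weak} holds with $\Upsilon$ the projection on the first $k$
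directions, and $\kappa=q-k$. The Levi form has rank $m-\kappa$, so
$1\in I^{\kappa+1}$. But if $\zeta$ is a cut-off function, the forms
\[
u_\lambda=\zeta\,e^{\lambda(w-2|z'|^2)}\,d\bar z'\wedge d\bar z'''
\]
satisfy $Q_\Omega(u_\lambda)\lesssim\|u_\lambda\|^2$ as $\lambda\to\infty$, so
\eqref{E:sub} fails.
\end{remark}

We conclude with a class of boundaries on which the Levi form may degenerate
with both signs and no comparison between its eigenvalues is assumed.

\begin{corollary}
Suppose that near $z_0$ the bundle $T^{1,0}b\Omega$ is a sum $E_-\oplus E_+$
of smooth subbundles that are orthogonal for both the metric and the Levi
form. Suppose that the Levi form is nonpositive on $E_-$ and nonnegative on
$E_+$, and let $k$ be the rank of $E_-$. If $q\ne k$ and
$\Theta_{|q-k|}(z_0)<\infty$, then \eqref{E:sub} holds near $z_0$. In
particular, if $\Theta_1(z_0)<\infty$, then it holds in every degree $q\ne k$.
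\end{corollary}

\begin{proof}
Let $\Upsilon$ be the orthogonal projection on $E_-$. Then $\tr(\Upsilon c)$
is the sum of all the negative eigenvalues of $c$, so \eqref{E:weak} holds for
every $q$. We have $\kappa=|q-k|$, and $\Theta_\kappa\le\Theta_1$.
\end{proof}

\end{document}
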